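\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Link}{\mathsf{Link}}
\newcommand{\Star}{\mathsf{Star}}
\newcommand{\Nor}{\mathsf{Nor}}
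\newcommand{\id}{\mathrm{id}}
\newcommand{\vnotimes}{\mathbin{\overline{\otimes}}}

\title[Strong solidity of Hecke von Neumann algebras]{A short proof of strong
solidity and absence of Cartan subalgebras for right-angled Hecke von Neumann
algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cM_q$ be the Hecke von Neumann algebra of a right-angled Coxeter system
$(W,S)$ at a parameter $q>0$. It is known that $\cM_q$ has the weak-$\ast$
completely contractive approximation property and the Haagerup property, and
that it is strongly solid if $W$ is hyperbolic.

We derive these results from one elementary construction: an embedding of
$\cM_q$ into $\cN\vnotimes\cL(\sG)$ that preserves word length, where $\cN$ is
injective and $\sG$ is a graph product of finite cyclic groups. Strong solidity
then follows in a few lines from the Popa--Vaes dichotomy for hyperbolic groups.
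A separate short argument shows that for every irreducible system with
$|S|\geq 3$, hyperbolic or not, $\cM_q$ has no Cartan subalgebra whenever it is
a factor.
\end{abstract}

\maketitle

\section{Introduction}

The Hecke algebra of a Coxeter system $(W,S)$ arises from the group algebra of
$W$ by deforming the relations $s^2=1$. In the right-angled case it has
self-adjoint generators $T_s$, $s\in S$, subject to
\[
T_s^2=1+pT_s,\qquad T_sT_t=T_tT_s\ \text{ if } st=ts,
\qquad\text{where } p=q^{1/2}-q^{-1/2},\ q>0.
\]
Its von Neumann algebraic completion $\cM_q$ comes from the $L^2$-cohomology of
buildings \cite{Dymara}, \cite{Davis}. For irreducible systems with $|S|\geq3$,
Garncarek \cite{Garncarek} showed that $\cM_q$ is a II$_1$-factor exactly when
$q\in[\rho,\rho^{-1}]$, where $\rho$ is the radius of convergence of
$\sum_{\bw\in W}z^{|\bw|}$. We give short proofs of the results of Caspers
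\cite{Caspers} on these algebras, and we keep his lettering. The first one
concerns approximation properties.

\medskip
\noindent{\bf Theorem A.} Let $(W,S)$ be a right-angled Coxeter system and $q>0$.
\begin{enumerate}
\item If $(W,S)$ is irreducible and $|S|\geq3$, then $\cM_q$ is not injective.
\item $\cM_q$ has the weak-$\ast$ completely contractive approximation property
(wk-$\ast$ CCAP) and the Haagerup property.
\end{enumerate}
\medskip

The main theorem concerns normalizers. Voiculescu \cite{Voiculescu} proved that
free group factors have no Cartan subalgebra. Ozawa and Popa \cite{OzawaPopa}
strengthened this to strong solidity, which Chifan and Sinclair
\cite{ChifanSinclair} extended to hyperbolic groups. Popa and Vaes
\cite{PopaVaes} then proved a version for crossed products by such groups.

\medskip
\noindent{\bf Theorem B.} Let $(W,S)$ be a right-angled Coxeter system with $W$
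hyperbolic and let $q>0$. Then $\cM_q$ is strongly solid.

\medskip
\noindent{\bf Corollary C.} If moreover $(W,S)$ is irreducible, $|S|\geq3$ and
$q\in[\rho,\rho^{-1}]$, then the factor $\cM_q$ has no Cartan subalgebra.
\medskip

We know of three earlier routes to Theorem B. In \cite{Caspers}, where it is
stated under the hypotheses of Corollary C, the wk-$\ast$ CCAP is obtained from
combinatorial estimates for word length projections, condition (AO)$^+$ is
obtained from the Gromov boundary, and Isono's criterion \cite{Isono} is applied.
Klisse \cite{Klisse} pointed out a gap in the second step and carried that step
out for systems that are small at infinity. A complete proof is contained in the
classification of strongly solid graph products by Borst, Caspers and Chen
\cite{BCC}, which extends \cite{BorstCaspers}. It uses amalgamated free product
decompositions, results that locate normalizers in graph products, and an
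intersection theorem for relative amenability. Finally, Kunnawalkam Elayavalli
and Yang \cite{KY} prove that graph products of finite dimensional algebras are
biexact relative to the links, and for graphs without squares they upgrade this
to biexactness by an argument in the bidual. Strong solidity then follows with
the help of Borst's approximation theorem \cite{Borst}.

Each of these routes rests on a general normalizer theorem of Popa--Vaes type,
and the work lies in bringing $\cM_q$ within its reach. We use the theorem for
groups from \cite{PopaVaes}, and replace that work by an embedding
\[
\cM_q\subseteq\cN\vnotimes\cL(\sG)
\]
which preserves word length. Here $\cN$ is injective, and $\sG$ is defined like
$W$ except that its generators have a suitable finite order $m$. In particular
$\sG$ is hyperbolic when $W$ is. All that the construction requires is a family
of $m$ projections with average $\frac1{1+q}$, and we write these down
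explicitly. The proof of Theorem B consists of Lemma \ref{Lem=Projections},
Theorem \ref{Thm=Embedding} and two paragraphs in Section \ref{Sect=ProofB}. It
uses no approximation property or boundary of $\cM_q$ and no decomposition of
the graph. The same embedding reduces Theorem A (2) to the case of groups.

The ingredients have precedents. For integer $q$ the relation between Hecke
algebras and graph products of groups of order $q+1$ is classical in the theory
of buildings \cite{Davis}. Scalar sums of projections were classified by
Kruglyak, Rabanovich and Samo\u{\i}lenko \cite{KRS}, and Ozawa
\cite[Appendix]{MusatRordam} realized them in the hyperfinite factor. So Lemma
\ref{Lem=Projections} is known, although we prove it directly. Passing from
vertex algebras to graph products with an auxiliary tensor factor is a one-sided
form of the stability of von Neumann orbit equivalence under graph products, due
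to Ishan and Wu \cite{IshanWu}; see also \cite{DrimbeVaes}. Ioana \cite{Ioana}
applied a Popa--Vaes dichotomy after embedding an algebra into a crossed product.
Our contribution is the observation that scalar sums of projections make
\emph{finite} vertex groups available at every real $q>0$.

In the non-hyperbolic case \cite{Caspers} excludes Cartan subalgebras under an
additional condition on the graph, which is expected there to be unnecessary.
Like that paper we use Vaes' theorem \cite{Vaes} on amalgamated free products.
Applying it at several vertices removes the need for a mixing argument, and with
it the condition. See \cite{CKE} for related results on graph products of groups.

\medskip
\noindent{\bf Theorem D.} Let $(W,S)$ be any irreducible right-angled Coxeter
system with $|S|\geq3$ and let $q\in[\rho,\rho^{-1}]$. Then $\cM_q$ has no Cartan
subalgebra.
\medskip

\noindent{\it Structure.} Section \ref{Sect=Prelim} fixes notation and Section
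\ref{Sect=Embedding} constructs the embedding. Section \ref{Sect=Approx} proves
Theorem A. Section \ref{Sect=Solid} proves Theorem B, independently of Section
\ref{Sect=Approx}, and deduces Corollary C. Section \ref{Sect=Cartan} proves
Theorem D.

\section{Notation and preliminaries}\label{Sect=Prelim}

A tracial von Neumann algebra carries a fixed normal faithful tracial state,
always denoted by $\tau$. Subalgebras are unital, and $\cE_\cP$ is the trace
preserving conditional expectation onto a subalgebra $\cP$. In particular,
subalgebras of injective tracial von Neumann algebras are injective. The unit
ball of $\cP$ is $(\cP)_1$.

\subsection{Coxeter groups and graph products}
Let $\Gamma$ be a simple graph with finite vertex set $S$. Write $\Link(s)$ for
the set of neighbours of $s$ and $\Star(s)=\Link(s)\cup\{s\}$. The \emph{graph
product} $\sG$ of groups $\sG_s$, $s\in S$, is their free product modulo the
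relations that $\sG_s$ and $\sG_t$ commute when $s,t$ are adjacent. Let $|g|$ be
the word length of $g\in\sG$ with respect to $\bigcup_s\sG_s$.

A word $s_1\ldots s_n$ in $S$ is \emph{reduced} if between any two occurrences of
a letter $s$ there is a letter outside $\Star(s)$. By the normal form theorem
\cite[Theorem 3.9]{Green},
\begin{equation}\label{Eqn=NormalForm}
|g_1\cdots g_n|=n\qquad\text{if $s_1\ldots s_n$ is reduced and }
g_i\in\sG_{s_i}\setminus\{e\}.
\end{equation}
The \emph{right-angled Coxeter group} $W$ is the graph product of the groups
$\{e,s\}\cong\mathbb Z_2$. Each $\bw\in W$ is represented by a reduced word,
which is unique up to interchanging neighbouring letters that commute. The system
$(W,S)$ is \emph{irreducible} if the complementary graph $\Gamma^c$ is connected.
For $X\subseteq S$ let $W_X$ be the subgroup generated by $X$.

\subsection{Hecke von Neumann algebras}
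The Hecke algebra is the $\ast$-algebra with basis $T_\bw$, $\bw\in W$, in which
$T_e=1$, $T_\bw^\ast=T_{\bw^{-1}}$ and
\begin{equation}\label{Eqn=Hecke}
T_sT_\bw=\begin{cases}T_{s\bw}&\text{if }|s\bw|>|\bw|,\\
T_{s\bw}+pT_\bw&\text{if }|s\bw|<|\bw|.\end{cases}
\end{equation}
The formula $\tau(T_\bw)=\delta_{\bw,e}$ defines a trace, and $\cM_q$ is the
tracial von Neumann algebra generated in its GNS representation. The $T_\bw$ form
an orthonormal basis of $L^2(\cM_q)$; see \cite[Chapter 19]{Davis}. For
$X\subseteq S$ let $\cM_X$ be the von Neumann subalgebra generated by $T_s$,
$s\in X$. Then $L^2(\cM_X)$ has the basis $T_\bw$, $\bw\in W_X$.

\section{An embedding that preserves word length}\label{Sect=Embedding}

The first lemma uses the old observation that an operator between $0$ and $2$
which is symmetric about $1$ is a sum of two projections, cf.\ \cite{Fillmore}.

\begin{lem}\label{Lem=Projections}
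Let $0<\beta<1$. There are an integer $m\geq2$, an injective tracial von Neumann
algebra $\cD$ and projections $f_1,\ldots,f_m\in\cD$ with
$\frac1m\sum_jf_j=\beta1$.
\end{lem}

\begin{proof}
Choose $m$ with $2\leq m\beta\leq m-3$. Write $m\beta=k+2+\alpha$ with
$0\leq\alpha<1$ and an integer $k$, so that $0\leq k\leq m-5$. It suffices to
find five projections with sum $2+\alpha$, since we can then add $k$ copies of
$1$ and $m-5-k$ copies of $0$.

Define $h$ on $\mathbb R/\mathbb Z$ by $h(x)=x-\frac12$ for $0\leq x<1$. Put
$h_1(x)=h(x+\alpha)$ and $h_2(x)=-h(x)$. Then
\[
h_1+h_2+1_{[1-\alpha,1)}=\alpha .
\]
Almost everywhere, $h_1$ changes sign under the reflection $x\mapsto-x-2\alpha$
and $h_2$ changes sign under $x\mapsto-x$. These reflections define a measure
preserving action of the amenable group $\mathbb Z_2\ast\mathbb Z_2$, so
\[
\cD=L^\infty(\mathbb R/\mathbb Z)\rtimes(\mathbb Z_2\ast\mathbb Z_2)
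\]
is tracial and injective. It contains self-adjoint unitaries $v_1,v_2$ with
$v_ih_i=-h_iv_i$. The operator $c_i=v_i(1-h_i^2)^{1/2}$ is self-adjoint and
anticommutes with $h_i$, so $(h_i\pm c_i)^2=h_i^2+c_i^2=1$. Hence
\[
\tfrac12(1+h_1\pm c_1),\qquad\tfrac12(1+h_2\pm c_2),\qquad1_{[1-\alpha,1)}
\]
are five projections, and their sum is $2+\alpha$.
\end{proof}

\begin{thm}\label{Thm=Embedding}
Let $(W,S)$ be a right-angled Coxeter system with graph $\Gamma$ and let $q>0$.
There are a graph product $\sG$ of finite cyclic groups over $\Gamma$, an
injective tracial von Neumann algebra $\cN$ and a normal trace preserving
embedding $\pi:\cM_q\to\cN\vnotimes\cL(\sG)$ such that
\begin{equation}\label{Eqn=Length}
\pi(T_\bw)\in\operatorname{span}\{a\otimes\lambda_g\mid a\in\cN,\ |g|=|\bw|\},
\qquad\bw\in W.
\end{equation}
\end{thm}

\begin{proof}
Apply Lemma \ref{Lem=Projections} with $\beta=\frac1{1+q}$. Let $z_1,\ldots,z_m$
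be the minimal projections of $\cL(\mathbb Z_m)$, each of which has trace
$\frac1m$. In $\cD\otimes\cL(\mathbb Z_m)$ put
\[
f=\sum_{j=1}^mf_j\otimes z_j,\qquad R=q^{1/2}f-q^{-1/2}(1-f).
\]
Since $f$ is a projection, $R$ is self-adjoint and $R^2=1+pR$. Since
$(\id\otimes\tau)(f)=\frac1{1+q}$, we have $(\id\otimes\tau)(R)=0$. That is,
$R=\sum_{g\neq e}a_g\otimes\lambda_g$ with $a_g\in\cD$.

Let $\sG$ be the graph product of copies $\sG_s$ of $\mathbb Z_m$, and let $\cN$
be the tensor product of copies $\cD_s$ of $\cD$, $s\in S$. Let $R_s$ be the copy
of $R$ in $\cD_s\otimes\cL(\sG_s)\subseteq\cN\vnotimes\cL(\sG)$. If $s,t$ are
adjacent, then $R_s$ and $R_t$ commute. So we may define
$R_\bw=R_{s_1}\cdots R_{s_n}$ using any reduced word $s_1\ldots s_n$ for $\bw$.
As $R_s^2=1+pR_s$, these operators satisfy \eqref{Eqn=Hecke}, and
$\pi(T_\bw)=R_\bw$ defines a $\ast$-homomorphism on the Hecke algebra.

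Expanding the product $R_{s_1}\cdots R_{s_n}$ and using \eqref{Eqn=NormalForm}
gives \eqref{Eqn=Length}. In particular $\tau(R_\bw)=0$ for $\bw\neq e$. Thus
$\pi$ preserves the trace, and by uniqueness of the GNS representation it extends
to a normal embedding of $\cM_q$.
\end{proof}

From now on we regard $\cM_q$ as a subalgebra of $\tM=\cN\vnotimes\cL(\sG)$, and
we identify $\cN$ with $\cN\otimes1$.

\section{Approximation properties}\label{Sect=Approx}

\subsection{Non-injectivity}
Here the argument of \cite{Caspers} is already short, and we follow it. We use
Dykema's theorem \cite[Theorem 2.3]{Dykema} that, for any faithful traces, the
free product $\mathbb C^2\ast\mathbb C^3$ has an interpolated free group factor
as a direct summand. In particular it is not injective. Call $r\in S$
\emph{inner} if it has degree at least two in $\Gamma^c$, that is, if
$|S\setminus\Star(r)|\geq2$.

\begin{lem}\label{Lem=NonInjective}
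If $r$ is inner, then $\cM_{S\setminus\Link(r)}$ is not injective.
\end{lem}

\begin{proof}
Take distinct $s,t\notin\Star(r)$. A word that alternates between $r$ and
non-empty reduced words in $s,t$ is reduced. Hence $\cM_{\{r\}}\cong\mathbb C^2$
and $\cM_{\{s,t\}}$ are free. The latter algebra is either $\mathbb C^4$ or
infinite dimensional, so it contains $\mathbb C^3$. Thus
$\cM_{S\setminus\Link(r)}$ contains $\mathbb C^2\ast\mathbb C^3$.
\end{proof}

A connected graph with at least three vertices has a vertex of degree at least
two. So Theorem A (1) follows.

\subsection{The wk-$\ast$ CCAP and the Haagerup property}

\begin{dfn}
A tracial von Neumann algebra has the \emph{wk-$\ast$ CCAP} if its identity map
is a pointwise $\sigma$-weak limit of normal complete contractions of finite
rank. It has the \emph{Haagerup property} if its identity map is a pointwise
$\|\cdot\|_2$-limit of trace preserving unital completely positive (ucp) maps
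that are compact on $L^2$.
\end{dfn}

For a function $\varphi$ on $\sG$ let $m_\varphi$ be the multiplier
$\lambda_g\mapsto\varphi(g)\lambda_g$. On a graph product $\sG$ of finite groups
the constant function $1$ is a pointwise limit of
\begin{enumerate}
\item[(a)] finitely supported functions $\varphi_i$ with
$\|m_{\varphi_i}\|_{\rm cb}\leq1$, by \cite{Reckwerdt};
\item[(b)] positive definite functions $\varphi_i\in c_0(\sG)$ with
$\varphi_i(e)=1$, by \cite{AntolinDreesen}.
\end{enumerate}

\begin{proof}[Proof of Theorem A (2)]
For either net consider the normal complete contractions
\[
\Phi_i=\cE_{\cM_q}\circ(\id_\cN\otimes m_{\varphi_i})|_{\cM_q}.
\]
As $|\varphi_i|\leq1$ and $\varphi_i\to1$ pointwise, $\Phi_i(x)\to x$ in
$\|\cdot\|_2$, and hence $\sigma$-weakly, for every $x\in\cM_q$. Now $L^2(\cM_q)$
is the orthogonal sum of the finite dimensional spaces
$\cH_n=\operatorname{span}\{T_\bw\mid|\bw|=n\}$. By \eqref{Eqn=Length}, $\Phi_i$
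maps $\cH_n$ into itself with $L^2$-norm at most $\max_{|g|=n}|\varphi_i(g)|$. So
in case (a) it has finite rank. In case (b) it is compact on $L^2$, and it is ucp
and trace preserving.
\end{proof}

If one allows $S$ to be infinite, then Theorem A (2) follows by composing these
maps with the expectations onto $\cM_X$ for finite $X\subseteq S$.

\section{Strong solidity in the hyperbolic case}\label{Sect=Solid}

\subsection{Preliminaries on normalizers}
Let $\cP,\cQ\subseteq\cM$ be tracial von Neumann algebras. Let $\Nor_\cM(\cP)$ be
the von Neumann algebra generated by the unitaries $u\in\cM$ with
$u\cP u^\ast=\cP$.

\begin{dfn}
$\cM$ is \emph{strongly solid} if $\Nor_\cM(\cP)$ is injective whenever $\cP$ is
diffuse and injective. A \emph{Cartan subalgebra} of a II$_1$-factor $\cM$ is a
maximal abelian subalgebra $\cA$ with $\Nor_\cM(\cA)=\cM$.
\end{dfn}

Popa's relation $\cP\prec_\cM\cQ$ means that there is no net of unitaries
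$u_k\in\cP$ with $\|\cE_\cQ(xu_ky)\|_2\to0$ for all $x,y\in\cM$. The basic
construction $\langle\cM,e_\cQ\rangle$ is the commutant of the right action of
$\cQ$ on $L^2(\cM)$. One calls $\cP$ \emph{injective relative to} $\cQ$ if
$\cE_\cP$ extends to a conditional expectation $\langle\cM,e_\cQ\rangle\to\cP$
\cite[Theorem 2.1]{OzawaPopa}. This is automatic if $\cP$ is injective.

We use two results on groups. The second is the case of a trivial action in
\cite[Theorem 1.4]{PopaVaes}. That theorem holds for all weakly amenable bi-exact
groups, and these include the hyperbolic groups \cite[Section 2]{PopaVaes}.

\begin{thm}[Meier \cite{Meier}]\label{Thm=Meier}
A graph product of finite groups over a finite graph without induced $4$-cycles
is hyperbolic.
\end{thm}

\begin{thm}[Popa--Vaes \cite{PopaVaes}]\label{Thm=PV}
Let $\sG$ be a hyperbolic group, $\cN$ a tracial von Neumann algebra and
$\tM=\cN\vnotimes\cL(\sG)$. If $\cP\subseteq\tM$ is injective, then
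$\cP\prec_{\tM}\cN$ or $\Nor_{\tM}(\cP)$ is injective relative to $\cN$.
\end{thm}

\subsection{Proof of strong solidity}\label{Sect=ProofB}

\begin{proof}[Proof of Theorem B]
Take $\cM_q\subseteq\tM=\cN\vnotimes\cL(\sG)$ as in Theorem \ref{Thm=Embedding}.
An induced $4$-cycle in $\Gamma$ would give a subgroup
$(\mathbb Z_2\ast\mathbb Z_2)^2\supseteq\mathbb Z^2$ of the hyperbolic group $W$,
which is impossible. So $\sG$ is hyperbolic by Theorem \ref{Thm=Meier}.

Let $\cP\subseteq\cM_q$ be diffuse and injective, and choose unitaries
$u_k\in\cP$ that tend to $0$ weakly. For $x=a\otimes\lambda_g$ and
$y=b\otimes\lambda_h$, \eqref{Eqn=Length} shows that $\cE_\cN(xT_\bw y)=0$ unless
$|\bw|=|g^{-1}h^{-1}|$. Therefore
\[
\cE_\cN(xu_ky)=\sum_{|\bw|=|g^{-1}h^{-1}|}\tau(T_\bw^\ast u_k)\,\cE_\cN(xT_\bw y).
\]
The sum is finite, so it tends to $0$ in $\|\cdot\|_2$. By linearity and
Kaplansky's density theorem, $\|\cE_\cN(xu_ky)\|_2\to0$ for all $x,y\in\tM$. Thus
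$\cP\not\prec_{\tM}\cN$. Theorem \ref{Thm=PV} now gives a conditional expectation
from the injective algebra
$\langle\tM,e_\cN\rangle=\cN\vnotimes\cB(\ell^2(\sG))$ onto $\Nor_{\tM}(\cP)$. So
$\Nor_{\tM}(\cP)$ is injective, and so is its subalgebra $\Nor_{\cM_q}(\cP)$.
\end{proof}

\begin{proof}[Proof of Corollary C]
A Cartan subalgebra of a II$_1$-factor is diffuse and injective. If $\cM_q$ had
one, then $\cM_q$ would be injective by Theorem B, contrary to Theorem A (1).
\end{proof}

\begin{rmk}
Although we did not need it, the embedding also gives condition (AO)$^+$ for
hyperbolic $W$, as asserted in \cite{Caspers}. So in the factorial case one may
finish with Isono's criterion \cite{Isono} instead of Theorem \ref{Thm=PV}. Let
$\sA\subseteq\cN\otimes_{\min}C^\ast_r(\sG)$ be the C$^\ast$-algebra generated by
the $T_s$, and write $J$ for modular conjugations. The condition asks that $\sA$
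be locally reflexive and that there be a ucp map
$\theta:\sA\otimes_{\min}J\sA J\to\cB(L^2(\cM_q))$ with
$\theta(a\otimes b)-ab$ compact for all $a,b$.

The finite rank maps $\Phi_i$ of Section \ref{Sect=Approx} preserve $\sA$. They
converge to the identity on each $\cH_n$, hence pointwise in norm on $\sA$. So
$\sA$ is exact and therefore locally reflexive \cite{BrownOzawa}. For
$C^\ast_r(\sG)$ a map $\theta_\sG$ of the required kind exists by
\cite[Lemma 15.1.4]{BrownOzawa}. As $\cN$ is injective, multiplication defines a
$\ast$-homomorphism $\mu:\cN\otimes_{\min}J\cN J\to\cB(L^2(\cN))$. Let
$V:L^2(\cM_q)\to L^2(\cN)\otimes\ell^2(\sG)$ be the inclusion and, reordering
tensor legs, put $\theta=V^\ast(\mu\otimes\theta_\sG)(\,\cdot\,)V$. Then
\[
\theta(a\otimes b)-ab\in
V^\ast\big(\cB(L^2(\cN))\otimes_{\min}\cK(\ell^2(\sG))\big)V .
\]
These operators are compact, because by \eqref{Eqn=Length} the operator
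$(1\otimes E)V$ has finite rank for every matrix unit $E$ of $\ell^2(\sG)$.
\end{rmk}

\section{Absence of Cartan subalgebras}\label{Sect=Cartan}

We now drop hyperbolicity. The following is a special case of
\cite[Theorem A]{Vaes}.

\begin{thm}[Vaes]\label{Thm=Vaes}
Let $\cM=\cN_1\ast_\cQ\cN_2$ be a tracial amalgamated free product and let
$\cA\subseteq\cM$ be injective. Then $\cA\prec_\cM\cQ$, or
$\Nor_\cM(\cA)\prec_\cM\cN_i$ for some $i$, or $\Nor_\cM(\cA)$ is injective
relative to $\cQ$.
\end{thm}

We also need Popa's intertwining theorem, see \cite[Definition 2.1]{PopaVaes}. If
$\cA\prec_\cM\cQ$, there are a projection $f\in\cA$, a possibly non-unital
$\ast$-homomorphism $\psi:f\cA f\to\cQ$ and a non-zero partial isometry
$v\in f\cM$ with $av=v\psi(a)$ for all $a\in f\cA f$. For abelian $\cA$ this
gives
\begin{equation}\label{Eqn=Intertwine}
(\cA)_1\,v\subseteq v\,(\cQ)_1 .
\end{equation}
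Claim 1 below is a shorter form of a step in \cite{Caspers}. Claim 2 is a version
of the standard passage from intertwining to approximate containment, cf.\
\cite[Section 2]{VaesCohomology}.

\begin{proof}[Proof of Theorem D]
Suppose that $\cA$ is a Cartan subalgebra of the II$_1$-factor $\cM=\cM_q$. Let
$|\bw|_r$ be the number of occurrences of a letter $r$ in a reduced word for
$\bw$. Let $P_{r,n}$ be the projection of $L^2(\cM)$ onto the closed span of the
$T_\bw$ with $|\bw|_r\leq n$. Fix an inner vertex $r$.

\medskip
\noindent{\bf Claim 1:} $\cM$ is not injective relative to $\cM_{\Link(r)}$.

\medskip
\noindent{\it Proof of the claim.} Put $Y=\Link(r)$ and $X=S\setminus Y$. Let $D$
consist of one element of minimal length from each double coset $W_X\bw W_Y$. By
\cite[Lemma 4.3.1]{Davis} every $\bw\in W$ can be written as $\bu\bd\bv$ with
$\bu\in W_X$, $\bd\in D$, $\bv\in W_Y$ and $|\bw|=|\bu|+|\bd|+|\bv|$. This is the
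only factorization of $\bw$ in $W_XDW_Y$: the double coset determines $\bd$, and
the retraction $W\to W_X$ that kills $Y$ then determines $\bu$. Hence
$T_\bu T_\bd T_\bv=T_{\bu\bd\bv}$ for all such triples, and
\[
L^2(\cM)\cong L^2(\cM_X)\otimes\ell^2(D)\otimes L^2(\cM_Y),
\]
with $\cM_X$ acting from the left on the first leg and $\cM_Y$ from the right on
the last. So $\langle\cM,e_{\cM_Y}\rangle$ contains
$\cB(L^2(\cM_X))\otimes1\otimes1$. A conditional expectation
$\langle\cM,e_{\cM_Y}\rangle\to\cM$, followed by $\cE_{\cM_X}$, would therefore
make $\cM_X$ injective. This contradicts Lemma \ref{Lem=NonInjective}.

\medskip
\noindent{\bf Claim 2:} $\|a-P_{r,n}a\|_2\to0$ as $n\to\infty$, uniformly in
$a\in(\cA)_1$.

\medskip
\noindent{\it Proof of the claim.} Call a norm bounded set $K\subseteq\cM$
\emph{tight} if this convergence is uniform on $K$. By \eqref{Eqn=Hecke} and its
adjoint, left and right multiplication by $T_s$ map the range of $P_{r,n}$ into
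that of $P_{r,n+1}$. So if $K$ is tight, then $xK$ and $Kx$ are tight for $x$ in
the Hecke algebra. As $K$ is norm bounded, approximation in $\|\cdot\|_2$ extends
this to all $x\in\cM$. It follows that
\[
I=\{x\in\cM\mid(\cA)_1x\text{ is tight}\}
\]
is a right ideal, and it is $\|\cdot\|_2$-closed in $\cM$. If a unitary $u$
normalizes $\cA$, then $(\cA)_1ux=u(\cA)_1x$, so $uI\subseteq I$. These unitaries
span a $\|\cdot\|_2$-dense subspace of $\cM$, so $I$ is a two-sided ideal. A
II$_1$-factor is simple, so it remains to show that $I\neq0$.

The algebras $\cM_{\{s\}}=\mathbb C1+\mathbb CT_s$ generate $\cM$ and commute
along edges, and $\tau(T_{s_1}\cdots T_{s_n})=0$ for non-empty reduced words.
This says that $\cM$ is their graph product in the sense of \cite{CaspersFima}.
Like every graph product \cite[Theorem 2.26]{CaspersFima}, it splits as
\[
\cM=\cM_{\Star(r)}\ast_{\cM_{\Link(r)}}\cM_{S\setminus\{r\}} .
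\]
Claim 1 excludes the last alternative of Theorem \ref{Thm=Vaes}. Each of the
other two implies $\cA\prec_\cM\cM_Z$ for $Z=\Star(r)$ or $Z=S\setminus\{r\}$. In
both cases $\cM_Z$ lies in the range of $P_{r,1}$, so $(\cM_Z)_1$ is tight. Now
\eqref{Eqn=Intertwine} provides a non-zero $v\in I$.

\medskip
\noindent{\it Remainder of the proof.} Since $\Gamma^c$ is connected and
$|S|\geq3$, a vertex $s$ that is not inner has exactly one neighbour $r$ in
$\Gamma^c$, and this $r$ is inner. In a reduced word any two occurrences of $s$
are separated by an $r$, so $|\bw|_s\leq|\bw|_r+1$. Hence the projection
$P_n=\prod_{r\text{ inner}}P_{r,n}$ has finite rank. By Claim 2 there is an $n$
such that
\[
\|a-P_na\|_2\leq\sum_{r\text{ inner}}\|a-P_{r,n}a\|_2\leq\tfrac12,
\qquad a\in(\cA)_1 .
\]
But $\cA$ is diffuse, so it contains unitaries $u_k$ that tend to $0$ weakly.
Then $\|P_nu_k\|_2\to0$ while $\|u_k\|_2=1$, a contradiction.
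\end{proof}

\end{document}
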